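\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EC}{\mathbb{C}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\ijbar}{{i\overline{j}}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{Brunn--Minkowski Inequalities for the Complex Monge-Amp\`ere Equation on Balanced Convex Domains in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Brunn--Minkowski inequality, and its stronger logarithmic form, for the energy of the solution to $\det(u_{\ijbar})=1$ and for the first complex Monge-Amp\`ere eigenvalue. The results hold for the unit balls of arbitrary norms on $\EC^n$, in every dimension, and we determine all cases of equality. A Blaschke--Santal\'o inequality and uniqueness in the associated Minkowski problems follow. The proof uses no real convexity of the solutions.
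\end{abstract}

\section{Introduction}\label{sec:intro}

A Dirichlet problem on a convex domain raises two questions of convexity. The first is whether a power, or the logarithm, of the solution is convex. The second is whether a power of its energy is concave under Minkowski addition of domains, that is, whether a Brunn--Minkowski inequality holds. For fully nonlinear operators, the second question is usually reached through the first.

For the Laplacian, the Brunn--Minkowski inequality is due to Brascamp-Lieb \cite{BL76} for the first eigenvalue and to Borell \cite{Bo85} for the torsional rigidity. The equality cases \cite{Co05} give uniqueness in Minkowski problems of the type studied by Jerison \cite{J96}. Salani \cite{Sa05} treated the real Monge-Amp\`ere eigenvalue. The real $\sigma_2$ operator was treated in dimension three in \cite{LMX10}, \cite{Sa12}, and recently in all dimensions in \cite{LMS26}, \cite{LMQS26}.

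We are concerned with the complex Monge-Amp\`ere operator. Let $\Omega\subset\EC^n$, $n\ge2$, be a bounded convex domain, or more generally a bounded hyperconvex domain. The following problem has a unique plurisubharmonic solution $u_\Omega\in C(\overline\Omega)$ \cite{Bl96}.

\begin{problem}\label{prob}
\begin{equation}
\begin{cases}
\det(u_{\ijbar})=1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
\end{problem}

We normalize $dd^c$ so that $(dd^cu)^n=\det(u_{\ijbar})\,dV$ on $\EC^n$. Let $\MH(\Omega)$ be the set of plurisubharmonic $u\in C(\overline\Omega)$ which vanish on $\partial\Omega$ and have finite energy $E(u)=\int_\Omega(-u)(dd^cu)^n$. The torsional rigidity and the first eigenvalue are
\begin{equation}
T(\Omega)=\int_\Omega(-u_\Omega)\,dV,\qquad
\lambda(\Omega)=\inf_{0\ne u\in\MH(\Omega)}\frac{E(u)}{\int_\Omega(-u)^{n+1}dV}.
\end{equation}
On a smooth strongly pseudoconvex domain, $\lambda(\Omega)$ is the eigenvalue of the Dirichlet problem for $\det(u_{\ijbar})=\lambda(-u)^n$ \cite{BZ23}.

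For smooth strictly convex domains in $\EC^2$, Zhang-Zhou \cite{ZZ26} and Chen-Hu-Sheng \cite{CHS26} proved that $-\sqrt{-u_\Omega}$ is convex. Chen-Li-Ma \cite{CLM26} proved the log-concavity of the first complex $\sigma_2$ eigenfunction and deduced a Brunn--Minkowski inequality, which for $n=2$ is the inequality for $\lambda$. These arguments are confined to operators of degree two. The quadratic form on which \cite{CHS26} rests is shown there to be indefinite for $n\ge3$, and for the real $\sigma_3$ operator in $\mathbb R^4$ a solution can have a nonconvex sublevel set \cite{LMQS26}.

We obtain Brunn--Minkowski inequalities in every dimension without proving any convexity of the solution. Instead we assume a symmetry of the domains. Let $G\subset U(n)$ be a compact group such that
\begin{equation}\label{star}
\text{every $G$-invariant holomorphic polynomial is constant.}
\end{equation}
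The main example is the circle of scalars $e^{i\alpha}$. Its invariant bounded convex domains are the \emph{balanced} ones, that is, the unit balls of norms on the complex vector space $\EC^n$. Any circle $\operatorname{diag}(e^{im_1\alpha},\dots,e^{im_n\alpha})$ with positive integer weights also satisfies (\ref{star}), and its invariant convex domains need not be centrally symmetric.

\begin{theorem}\label{thm:BM}
Suppose that $G$ satisfies (\ref{star}), and let $\Omega_0,\Omega_1\subset\EC^n$ be bounded convex $G$-invariant domains. Then
\begin{align}
T(\Omega_0+\Omega_1)^{\frac1{2n+2}}&\ge T(\Omega_0)^{\frac1{2n+2}}+T(\Omega_1)^{\frac1{2n+2}},\\
\lambda(\Omega_0+\Omega_1)^{-\frac1{2n}}&\ge\lambda(\Omega_0)^{-\frac1{2n}}+\lambda(\Omega_1)^{-\frac1{2n}}.
\end{align}
In each inequality, equality holds if and only if $\Omega_1=c\,\Omega_0$ for some $c>0$.
\end{theorem}

For balanced domains, the arithmetic mean can be replaced by the logarithmic mean of B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ12}. Let $h_i(\xi)=\sup_{z\in\Omega_i}\Ree\langle z,\xi\rangle$ be the support functions, where $\langle\cdot,\cdot\rangle$ is the Hermitian product. For $0\le\theta\le1$, set
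\begin{equation}
W_\theta=\left\{z\ \middle|\ \Ree\langle z,\xi\rangle<h_0(\xi)^{1-\theta}h_1(\xi)^\theta\text{ for all }\xi\ne0\right\}.
\end{equation}
This convex domain is contained in $(1-\theta)\Omega_0+\theta\Omega_1$.

\begin{theorem}\label{thm:logBM}
Let $\Omega_0,\Omega_1\subset\EC^n$ be bounded balanced convex domains and let $0<\theta<1$. Then
\begin{equation}
T(W_\theta)\ge T(\Omega_0)^{1-\theta}T(\Omega_1)^\theta,\qquad
\lambda(W_\theta)\le\lambda(\Omega_0)^{1-\theta}\lambda(\Omega_1)^\theta.
\end{equation}
In each inequality, equality holds if and only if there are a decomposition $\EC^n=X_1\oplus\dots\oplus X_k$ into complex subspaces, balanced convex domains $D_j\subset X_j$ and numbers $r_j>0$ such that
\begin{equation}\label{splitting}
\Omega_0=D_1\oplus\dots\oplus D_k,\qquad\Omega_1=r_1D_1\oplus\dots\oplus r_kD_k.
\end{equation}
\end{theorem}

We also obtain an inequality of Blaschke--Santal\'o type. Let $B$ be the Euclidean unit ball, $h_\Omega$ the support function of $\Omega$, and $\Omega^\circ=\{h_\Omega<1\}$ the polar domain.

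\begin{theorem}\label{thm:Santalo}
Every bounded balanced convex domain $\Omega\subset\EC^n$ satisfies
\begin{equation}
T(\Omega)\,T(\Omega^\circ)\le T(B)^2,\qquad\lambda(\Omega)\,\lambda(\Omega^\circ)\ge\lambda(B)^2.
\end{equation}
In each inequality, equality holds if and only if $\Omega=AB$ with $A\in GL(n,\EC)$.
\end{theorem}

Suppose that $\partial\Omega$ is smooth and positively curved. Let $\mu_\Omega$ be the image under the Gauss map of the measure $u^{\bar ji}u_iu_{\bar j}\,dS$ on $\partial\Omega$, where $u=u_\Omega$ and $(u^{\bar ji})$ is the inverse of $(u_{\ijbar})$. Up to a constant factor this measure is the first variation of $T$, so it plays the role of the surface area measure. The cases $p=1$ and $p=0$ of the next statement give uniqueness in the Minkowski problem and in the logarithmic Minkowski problem.

\begin{corollary}\label{cor:Minkowski}
Let $\Omega_0,\Omega_1$ be bounded balanced convex domains with smooth, positively curved boundaries, and let $0\le p\le1$. If $h_0^{1-p}\mu_{\Omega_0}=h_1^{1-p}\mu_{\Omega_1}$, then $\Omega_0=\Omega_1$.
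\end{corollary}

All of these results come from one theorem about domains which depend on a complex parameter. A \emph{hyperconvex family} over a connected open set $S\subset\EC$ is a family $\Omega_s=\{z\mid N(s,z)<1\}$, $s\in S$, with the following properties:
\begin{itemize}
\item $N$ is continuous on $S\times\EC^n$, and $N(s,tz)=tN(s,z)>0$ for $t>0$, $z\neq0$;
\item there is a continuous function $\varrho$ on $\{N\le1\}$ which vanishes on $\{N=1\}$, and is negative and plurisubharmonic in $(s,z)$ on $\{N<1\}$.
\end{itemize}
We write $|\Omega|$ for the volume of $\Omega$.

\begin{theorem}\label{thm:variation}
Let $G\subset U(n)$ be a compact group.
\begin{enumerate}
\item[(a)] If $G$ satisfies (\ref{star}), then $-\log T(\Omega_s)$ and $\log\lambda(\Omega_s)$ are subharmonic for every hyperconvex family of $G$-invariant domains.
\item[(b)] In (a), if $\log T(\Omega_s)$ is harmonic, then $T(\Omega_s)^{\frac n{n+1}}/|\Omega_s|$ is constant. If $\log\lambda(\Omega_s)$ is harmonic, then $\lambda(\Omega_s)|\Omega_s|$ is constant.
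\item[(c)] If $G$ does not satisfy (\ref{star}), then there is a hyperconvex family of $G$-invariant domains for which neither function in (a) is subharmonic.
\end{enumerate}
\end{theorem}

Thus (\ref{star}) is the exact hypothesis for Theorem \ref{thm:variation}. We do not know whether the inequalities of Theorem \ref{thm:BM} hold for convex domains without symmetry when $n\ge3$.

Our method builds on work of Berman-Berndtsson \cite{BB14}, \cite{BB22}. On a fixed circular domain, they combined two facts: the energy is affine along geodesics of plurisubharmonic functions (see also \cite{Ra17}), and integrals of invariant functions obey Berndtsson's complex Pr\'ekopa theorem \cite{B06}. We let the domain move, and show that the moving boundary contributes to the energy with a favorable sign. A perturbation of the weight in Berndtsson's theorem then reduces each equality case to an equality for volumes. The use of complex interpolation to obtain inequalities for balanced convex bodies is taken from Cordero-Erausquin \cite{CE02} and Rotem \cite{Ro14}, who proved in this way the inequalities of Theorems \ref{thm:Santalo} and \ref{thm:logBM}, respectively, with volume in place of $T$.

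Section \ref{sec:energy} contains the energy estimate for a family of domains. Theorem \ref{thm:variation} is proved in Section \ref{sec:variation}, and the results on convex domains are proved in Section \ref{sec:convex}. Appendix \ref{app} collects the auxiliary lemmas.

\section{Energy Estimate for a Family of Domains}\label{sec:energy}

We use the Bedford--Taylor theory of the operator $(dd^c\cdot)^n$ freely; see \cite{GZ17}. Functions in $\MH(\Omega)$ are extended by zero outside $\Omega$ when convenient.

\subsection{A Common Form for $T$ and $\lambda$}

Throughout the paper, $q\in\{1,n+1\}$. For a bounded hyperconvex domain, let
\begin{equation}\label{defM}
M_q(\Omega)=\sup\left\{\int_\Omega(-u)^q\,dV\ \middle|\ u\in\MH(\Omega),\ E(u)\le1\right\}.
\end{equation}
By Lemma \ref{lem:basic},
\begin{equation}\label{MTlambda}
M_1(\Omega)=T(\Omega)^{\frac n{n+1}},\qquad M_{n+1}(\Omega)=\lambda(\Omega)^{-1}.
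\end{equation}
So the inequalities of Section \ref{sec:intro} are statements about $M_q$. This quantity behaves like a volume:
\begin{equation}\label{volumelike}
M_q(A\Omega)=|\det A|^2M_q(\Omega),\qquad M_q(\Omega)\le M_q(\Omega')\ \text{ if }\Omega\subset\Omega'.
\end{equation}
Here $A\in GL(n,\EC)$. The first relation holds because $E$ is invariant under biholomorphisms, and the second follows from Lemma \ref{lem:subextension}.

In a hyperconvex family, given $s'$ and $r<1$, we have $r\Omega_{s'}\subset\Omega_s\subset r^{-1}\Omega_{s'}$ for $s$ near $s'$. Hence $M_q(\Omega_s)$ and $|\Omega_s|$ are continuous in $s$.

\subsection{The Homogeneous Equation on the Total Space}

Let $\Delta$ be the unit disc. Consider a hyperconvex family of $G$-invariant domains over a neighborhood of $\overline\Delta$, and let
\begin{equation}
\MD=\{(s,z)\mid s\in\Delta,\ z\in\Omega_s\}.
\end{equation}
The boundary of $\MD$ consists of the lateral part, where $N=1$, and of the fibers over $\partial\Delta$. For a function $U$ of $(s,z)$, we write $U_s=U(s,\cdot)$.

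\begin{proposition}\label{prop:energy}
Let $g\in C(\partial\MD)$ vanish on the lateral boundary. Suppose that, for $|s|=1$, the function $g_s$ is $G$-invariant, belongs to $\MH(\Omega_s)$ and satisfies $E(g_s)\le1$. Then $g$ extends to a $G$-invariant function $U\in C(\overline\MD)$, plurisubharmonic in $\MD$, such that
\begin{equation}
U_s\in\MH(\Omega_s),\qquad E(U_s)\le1\qquad\text{for all }s\in\Delta.
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be the upper envelope of all plurisubharmonic functions in $\MD$ whose upper limits on $\partial\MD$ are at most $g$. It is $G$-invariant and nonpositive.

({\bf Step 1. Boundary Values})
The function $\max\{\varrho,|s|^2-1\}$ is negative and plurisubharmonic in $\MD$ and tends to zero on $\partial\MD$. So $\MD$ is regular for the Laplace equation, and $U$ is at most the harmonic extension of $g$.

We next construct lower barriers. Fix $\epsilon>0$. For large $C$, we have $C\varrho-\epsilon\le g$ on $\partial\MD$, and therefore $U\ge C\varrho-\epsilon$. This takes care of the lateral boundary.

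Let $|s_0|=1$. Choose first $r<1$ close to $1$ and then $\delta>0$ so that, for $s\in\overline\Delta$ with $|s-s_0|\le\delta$, we have $r\overline{\Omega_s}\subset\Omega_{s_0}$, and also
\[
|g(s_0,rz)-g(s,z)|\le\epsilon\qquad\text{if }|s|=1,\ z\in\overline{\Omega_s}.
\]
For these $s$, set
\[
b(s,z)=\max\left\{g(s_0,rz)-\epsilon+C\left(\Ree(s\overline{s_0})-1\right),\ \min g\right\}.
\]
On $\overline\Delta$ we have $\Ree(s\overline{s_0})-1\le-|s-s_0|^2/2$. So, for large $C$, $b=\min g$ where $|s-s_0|\ge\delta/2$, and we extend $b$ by this constant. Then $b$ is continuous and plurisubharmonic, $b\le g$ on $\partial\MD$, and $b\ge g-2\epsilon$ on the fiber over $s_0$.

Since $\epsilon$ is arbitrary, $U$ tends to $g$ at every boundary point. By Walsh's theorem \cite{W68}, $U$ is continuous on $\overline\MD$. It is a maximal plurisubharmonic function, so
\begin{equation}\label{HCMA}
(dd^cU)^{n+1}=0\qquad\text{in }\MD.
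\end{equation}

({\bf Step 2. The Truncated Energy})
For $\epsilon>0$, let
\[
V=\max\{U,-\epsilon\},\qquad w=V-U,\qquad e_\epsilon(s)=\int_{\Omega_s}w_s\,(dd^cU_s)^n.
\]
The continuous function $w\ge0$ vanishes near the lateral boundary. The Monge-Amp\`ere operator is continuous under locally uniform convergence, so $e_\epsilon$ is continuous on $\overline\Delta$. On $\partial\Delta$ we have $e_\epsilon(s)\le E(g_s)\le1$.

Consider the closed positive current
\[
\Theta=\sum_{j=0}^n(dd^cU)^j\wedge(dd^cV)^{n-j}
\]
in $\MD$. Since $V$ is constant on the open set $\{w>0\}$, we have $w\,\Theta=w\,(dd^cU)^n$. Using (\ref{HCMA}), we get
\begin{equation}\label{key}
dd^c\left(w\,(dd^cU)^n\right)=(dd^cV-dd^cU)\wedge\Theta=(dd^cV)^{n+1}\ge0.
\end{equation}
For a test function $\eta=\eta(s)\in C_c^\infty(\Delta)$,
\begin{equation}\label{fubini}
\int_\Delta e_\epsilon\,dd^c\eta=\int_\MD dd^c\eta\wedge w\,(dd^cU)^n.
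\end{equation}
To see this, keep $w$ fixed and replace $U$ by a mollification. The identity is then Fubini's theorem, because $dd^c\eta$ has full degree in $s$. It passes to the limit by locally uniform convergence and the Chern--Levine--Nirenberg inequality.

By (\ref{key}) and (\ref{fubini}), $e_\epsilon$ is subharmonic. Hence $e_\epsilon\le1$ in $\Delta$. As $\epsilon$ decreases to zero, $e_\epsilon(s)$ increases to $E(U_s)$, and the proposition follows.
\end{proof}

\section{Estimate for $\log M_q$}\label{sec:variation}

In this section we prove Theorem \ref{thm:variation}. We need the following result of Berndtsson \cite[Theorem 1.1]{B06}. Let $\varphi$ be plurisubharmonic in a pseudoconvex domain of $\EC\times\EC^n$, and let $K_s(z,z)$ be the Bergman kernel of the fiber over $s$ with the weight $e^{-\varphi_s}$. Then $\log K_s(z,z)$ is plurisubharmonic in $(s,z)$, or identically $-\infty$.

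\begin{lemma}\label{lem:prekopa}
Suppose that $G$ satisfies (\ref{star}), and let $\varphi$ be a $G$-invariant plurisubharmonic function in $\MD$. Then $-\log\int_{\Omega_s}e^{-\varphi_s}dV$ is subharmonic in $\Delta$, or identically $-\infty$.
\end{lemma}

\begin{proof}
Let $f$ be holomorphic in $\Omega_s$. The homogeneous terms in the Taylor series at $0$ of its average over $G$ are invariant polynomials. So this average is the constant $f(0)$. Averaging does not increase the weighted $L^2$ norm, and therefore $K_s(0,0)=\left(\int_{\Omega_s}e^{-\varphi_s}dV\right)^{-1}$.
\end{proof}

For the circle of scalars, this lemma is \cite[Theorem 1.2]{B06}.

We also use a normalization. If $H=\Ree f$ with $f$ holomorphic near $\overline\Delta$, then $e^{-f(s)/(2n)}\Omega_s$ is again a hyperconvex family of $G$-invariant domains. This change multiplies both $M_q(\Omega_s)$ and $|\Omega_s|$ by $e^{-H(s)}$.

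\subsection{Proving Superharmonicity}\label{sec:super}

By (\ref{MTlambda}), Theorem \ref{thm:variation}(a) says that the continuous function $\log M_q(\Omega_s)$ is superharmonic. It is enough to show that any harmonic polynomial which lies below it on the boundary of a closed disc also lies below it in the disc. We may take the disc to be $\overline\Delta$ and, by the normalization, the polynomial to be zero. So we assume
\begin{equation}\label{boundaryM}
M_q(\Omega_s)\ge1\qquad\text{for }|s|=1,
\end{equation}
and prove the same inequality in $\Delta$. Fix $0<\delta<1$.

({\bf Step 1. Local Boundary Data})
Let $|s_0|=1$, and choose $r<1$ with $r^{2n}>1-\delta$. By (\ref{boundaryM}) and Lemma \ref{lem:invariant}, there is a $G$-invariant $u\in\MH(r\Omega_{s_0})$ with $E(u)\le1$ and $\int(-u)^qdV\ge1-\delta$. For $s$ near $s_0$ we have $r\Omega_{s_0}\subset\Omega_s$. Let $\widehat u_s\in\MH(\Omega_s)$ be the subextension of $u$ given by Lemma \ref{lem:subextension}. It is $G$-invariant, and
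\begin{equation}\label{localdata}
E(\widehat u_s)\le1,\qquad\int_{\Omega_s}(-\widehat u_s)^qdV\ge1-\delta.
\end{equation}

This family is continuous in the uniform norm. Indeed, suppose that $\tau\Omega_s\subset\Omega_{s'}$ and $\tau\Omega_{s'}\subset\Omega_s$, with $\tau<1$, and let $\omega=\sup_z|u(\tau z)-u(z)|$. Then $\widehat u_{s'}(\tau z)-\omega$ is a competitor in the envelope defining $\widehat u_s$, and the same holds with $s$ and $s'$ exchanged. So
\[
\widehat u_{s'}(\tau z)-\omega\le\widehat u_s(z)\le\widehat u_{s'}(z/\tau)+\omega.
\]
As $s\to s'$, we can let $\tau\to1$, and then $\omega\to0$.

({\bf Step 2. Gluing})
Divide $\partial\Delta$ into finitely many closed arcs, each contained in an open arc which carries a family as in Step 1. On very short intervals around the endpoints, pass from one family to the next by convex combinations. We take these intervals disjoint and of total length at most $\delta$. Together with the value zero on the lateral boundary, this defines $g\in C(\partial\MD)$.

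Since $E$ is convex, $E(g_s)\le1$. By (\ref{localdata}), $\int(-g_s)^qdV\ge1-\delta$ outside the short intervals. On these intervals one of the two coefficients is at least $1/2$, so the integral is at least $2^{-q}(1-\delta)$.

({\bf Step 3. Extension to the Disc})
Let $U^\delta$ be the extension of $g$ given by Proposition \ref{prop:energy}. It is negative in $\MD$ by the maximum principle. The function
\[
I^\delta(s)=\int_{\Omega_s}(-U^\delta_s)^q\,dV
\]
is positive and continuous on $\overline\Delta$. Since $x\mapsto-q\log(-x)$ is convex and increasing for $x<0$, Lemma \ref{lem:prekopa} applies to $\varphi=-q\log(-U^\delta)$. So $\log I^\delta$ is superharmonic, and it is at least the Poisson integral of its boundary values. On the other hand, $E(U^\delta_s)\le1$, so $U_s^\delta$ is a competitor in (\ref{defM}). We obtain
\begin{equation}\label{sandwich}
\log M_q(\Omega_s)\ge\log I^\delta(s)\ge\log(1-\delta)-\frac{q\delta}{1-|s|}\qquad\text{for }s\in\Delta.
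\end{equation}
Letting $\delta\to0$ proves Theorem \ref{thm:variation}(a).

\subsection{The Case When $\log M_q$ is Harmonic}

For Theorem \ref{thm:variation}(b), we must show that $M_q(\Omega_s)/|\Omega_s|$ is locally constant when $\log M_q(\Omega_s)$ is harmonic. By the normalization, we may assume that $M_q(\Omega_s)=1$ near $\overline\Delta$. We prove that $|\Omega_s|$ is constant in $\Delta$.

({\bf Step 1. A Limit Function})
By (\ref{sandwich}), $I^\delta\le1$ and $I^\delta\to1$ in $\Delta$. In particular, the negative plurisubharmonic functions $U^\delta$ are bounded in $L^1(\MD)$. Along a sequence $\delta\to0$, they converge in $L^1_{\rm loc}$ and almost everywhere to a $G$-invariant plurisubharmonic function $U\le0$. By (\ref{sobolev}), the integrals $\int(-U_s^\delta)^{q+1}dV$ are uniformly bounded. So Vitali's theorem gives
\begin{equation}\label{massone}
\int_{\Omega_s}(-U_s)^q\,dV=1\qquad\text{for almost every }s\in\Delta.
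\end{equation}
It follows from the maximum principle that $U<0$ in $\MD$.

({\bf Step 2. Perturbing the Weight})
Fix a real function $\eta\in C_c^\infty((-\infty,0))$ and a constant $C\ge\max x^2\eta'(x)^2$. For real $\epsilon$, consider
\[
\Psi(x,y)=-q\log(-x)+\epsilon y\,\eta(x)+C\epsilon^2y^2,\qquad x<0,\ |y|<2.
\]
If $|\epsilon|$ is small, then
\[
\Psi_x>0,\qquad\Psi_{xx}\ge\frac1{2x^2},\qquad\Psi_{xy}=\epsilon\eta'(x),\qquad\Psi_{yy}=2C\epsilon^2.
\]
So $\Psi$ is convex, and increasing in $x$, for both signs of $\epsilon$. Let $a(s)$ be one of the harmonic functions $1$, $\Ree s$, $\Imm s$. Then $\Psi(U,a)$ is plurisubharmonic and $G$-invariant. Define
\[
m_\eta(s)=\int_{\Omega_s}\eta(U_s)(-U_s)^q\,dV.
\]
By (\ref{massone}), for almost every $s$,
\begin{equation}\label{expansion}
-\log\int_{\Omega_s}e^{-\Psi(U_s,a(s))}dV=\epsilon\,a(s)\,m_\eta(s)+O(\epsilon^2),
\end{equation}
with an error which is uniform in $s$. The left-hand side is subharmonic by Lemma \ref{lem:prekopa}. We divide by $|\epsilon|$ and let $\epsilon\to0$ from each side. This shows that $a\,m_\eta$ is harmonic in the sense of distributions.

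Thus $m_\eta$, $(\Ree s)m_\eta$ and $(\Imm s)m_\eta$ are all harmonic. By the product rule, $\nabla m_\eta=0$, so $m_\eta$ is constant almost everywhere.

Finally, let $\eta_j\ge0$ increase to $(-x)^{-q}$ on $(-\infty,0)$. Since $U$ is negative and almost everywhere finite, $m_{\eta_j}(s)$ increases to $|\Omega_s|$ for almost every $s$. So the continuous function $|\Omega_s|$ is constant. This proves Theorem \ref{thm:variation}(b).

\subsection{Necessity of the Condition on $G$}

Suppose that (\ref{star}) fails. Then there is a nonzero invariant homogeneous polynomial $P$ of degree $d\ge1$. The map $F_s(z)=(1+sP(z))z$ commutes with $G$, and its Jacobian determinant is
\[
J_s=(1+sP)^{n-1}\left(1+(d+1)sP\right).
\]
For small $|s|$, $F_s$ is biholomorphic near $\overline B$, and $\Omega_s=F_s(B)$ is strictly convex. These domains form a hyperconvex family, with $\varrho=|F_s^{-1}(z)|^2-1$.

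On $B$, the supremum in (\ref{defM}) is attained by a radial function $u$. It is a multiple of $|z|^2-1$ if $q=1$, and a first eigenfunction if $q=n+1$. For $s\ne0$, the polynomial $J_s$ is nonconstant and $J_s(0)=1$, so the mean of $|J_s|^2$ over each sphere centered at $0$ exceeds $1$. Since $u\circ F_s^{-1}$ has the same energy as $u$,
\[
M_q(\Omega_s)\ge\int_B(-u)^q|J_s|^2dV>M_q(B).
\]
So $\log M_q(\Omega_s)$ has a strict minimum at $s=0$ and is not superharmonic. This proves Theorem \ref{thm:variation}(c).

\section{Inequalities for Convex Domains}\label{sec:convex}

We apply Theorem \ref{thm:variation} on the strip $S=\{0<\Ree s<1\}$ to families which depend only on $t=\Ree s$ and are continuous up to $t=0$ and $t=1$. For such a family, the theorem says:
\begin{equation}\label{strip}
\begin{gathered}
\log M_q(\Omega_t)\text{ is concave on }[0,1];\\
\text{if it is affine, then }M_q(\Omega_t)/|\Omega_t|\text{ is constant.}
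\end{gathered}
\end{equation}

\subsection{Minkowski Addition}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
By (\ref{star}), $G$ fixes no nonzero vector. So each bounded convex $G$-invariant domain has barycenter $0$, and contains $0$. Let $\Omega_t=(1-t)\Omega_0+t\Omega_1$, with support function $h_{\Omega_t}=(1-t)h_0+th_1$. This is a hyperconvex family, with
\[
N=\max_{|\xi|=1}\frac{\Ree\langle z,\xi\rangle}{h_{\Omega_t}(\xi)},\qquad
\varrho=\max_{|\xi|=1}\left(\Ree\langle z,\xi\rangle-h_{\Omega_t}(\xi)\right),
\]
because $\varrho$ is convex in $(s,z)$. So (\ref{strip}) applies to Minkowski combinations.

Set $a_i=M_q(\Omega_i)^{1/(2n)}$, $\theta=a_1/(a_0+a_1)$, and
\[
\Omega_t'=(1-t)a_0^{-1}\Omega_0+ta_1^{-1}\Omega_1.
\]
The concave function $\log M_q(\Omega'_t)$ vanishes at $0$ and $1$, so $M_q(\Omega_\theta')\ge1$. Since $\Omega_0+\Omega_1=(a_0+a_1)\Omega_\theta'$, we get
\[
M_q(\Omega_0+\Omega_1)^{\frac1{2n}}\ge a_0+a_1.
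\]
By (\ref{MTlambda}), these are the two inequalities of the theorem.

If equality holds, then $\log M_q(\Omega'_t)$ vanishes identically, and $|\Omega_t'|$ is constant by (\ref{strip}). By the equality case of the classical Brunn--Minkowski inequality \cite{Sc14}, $\Omega_0'$ and $\Omega_1'$ are translates. They have the same barycenter, so they coincide. The converse follows from (\ref{volumelike}).
\end{proof}

The same argument shows that $M_q$ is strictly monotone on $G$-invariant convex domains:
\begin{equation}\label{strict}
\Omega_0\subset\Omega_1\ \text{ and }\ M_q(\Omega_0)=M_q(\Omega_1)\quad\Longrightarrow\quad\Omega_0=\Omega_1.
\end{equation}
Indeed, the Minkowski combinations lie between $\Omega_0$ and $\Omega_1$. So $M_q$ is constant along them, and then the volume is constant too.

\subsection{Complex Interpolation}

Let $\Omega_0,\Omega_1$ be the unit balls of two norms $N_0,N_1$ on $\EC^n$. The complex interpolation norm is
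\[
N_t(z)=\inf\left\{\sup_{y\in\mathbb R}\max\{N_0(f(iy)),N_1(f(1+iy))\}\ \middle|\ f(t)=z\right\},
\]
where $f:\overline S\to\EC^n$ is bounded, continuous and holomorphic in $S$. Let $\Gamma_t=\{N_t<1\}$, and let $h_t$ be the support function of $\Gamma_t$. We use the following standard facts; see \cite{BeL76} and \cite{CE02}.
\begin{itemize}
\item $N_t$ depends continuously on $t\in[0,1]$, and $\Gamma_0=\Omega_0$, $\Gamma_1=\Omega_1$.
\item $h_t$ is the interpolation norm of $h_0$ and $h_1$ (the duality theorem).
\item $\log N_{\Ree s}(z)$ and $\log h_{\Ree s}(\xi)$ are plurisubharmonic on $S\times\EC^n$.
\item If $\Omega_1=\Omega_0^\circ$, then $\Gamma_{1/2}=B$.
\end{itemize}
So $\Gamma_{\Ree s}$ is a hyperconvex family of balanced domains, with $\varrho=N_{\Ree s}-1$, and (\ref{strip}) gives
\begin{equation}\label{calderon}
M_q(\Gamma_\theta)\ge M_q(\Omega_0)^{1-\theta}M_q(\Omega_1)^\theta.
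\end{equation}
If equality holds for one $\theta\in(0,1)$, then $\log|\Gamma_t|$ is affine on $[0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:logBM}]
The function $\log h_t(\xi)$ is convex in $t$. Hence $h_\theta\le h_0^{1-\theta}h_1^\theta$ and $\Gamma_\theta\subset W_\theta$. The inequalities now follow from (\ref{calderon}) and (\ref{volumelike}).

Suppose that (\ref{splitting}) holds. In the definition of $W_\theta$, take $\xi$ orthogonal to all but one of the $X_j$. This gives $W_\theta\subset\bigoplus r_j^\theta D_j$. By (\ref{volumelike}), the value of $M_q$ on the latter domain is $M_q(\Omega_0)^{1-\theta}M_q(\Omega_1)^\theta$. So equality holds.

Conversely, suppose that equality holds. Then $\log|\Gamma_t|$ is affine, and $\Gamma_\theta=W_\theta$ by (\ref{strict}).

({\bf Step 1. A Holomorphic Family of Linear Maps})
We use \cite[Theorem 1.2]{B15} in the following form. Let $\phi_s$ be a uniformly bounded family of metrics on the anticanonical bundle of $\mathbb P^{n-1}$, plurisubharmonic on $S\times\mathbb P^{n-1}$ and independent of $\Imm s$. If $\log\int e^{-\phi_s}$ is affine, then for complex $s$ near $\theta$ there are automorphisms $F_s$, depending holomorphically on $s$, such that $F_\theta$ is the identity and $F_s^*dd^c\phi_s=dd^c\phi_\theta$.

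This applies to $\phi_s=2n\log N_{\Ree s}$, because
\[
|\Gamma_t|=\frac\pi n\int_{\EC^{n-1}}N_t(1,\zeta)^{-2n}\,dV(\zeta).
\]
Lift $F_s$ to a holomorphic family $A_s\in GL(n,\EC)$ with $A_\theta=I$. The function $\log N_{\Ree s}(A_sz)-\log N_\theta(z)$ is pluriharmonic on $\mathbb P^{n-1}$, so it depends only on $s$. Comparing volumes, we see that it is harmonic in $s$. After multiplying $A_s$ by a holomorphic scalar which equals $1$ at $\theta$, we have $\Gamma_{\Ree s}=A_s\Gamma_\theta$, that is,
\begin{equation}\label{linear}
h_{\Ree s}(\xi)=h_\theta(A_s^*\xi).
\end{equation}

({\bf Step 2. Extreme Points are Eigenvectors})
Let $\xi$ be an extreme point of the compact convex set $Q=\{h_\theta\le1\}$. Since $\Gamma_\theta=W_\theta$, $Q$ is the convex hull of the compact set $\{h_0^{1-\theta}h_1^\theta\le1\}$, and so $\xi$ belongs to this set. Therefore
\[
1=h_\theta(\xi)\le h_0(\xi)^{1-\theta}h_1(\xi)^\theta\le1.
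\]
The convex function $\log h_t(\xi)$ must then be affine:
\begin{equation}\label{affineh}
h_t(\xi)=e^{c(t-\theta)}\quad\text{for }0\le t\le1,\qquad\text{with }c=c(\xi)\in\mathbb R.
\end{equation}
By (\ref{linear}) and (\ref{affineh}), the antiholomorphic map $s\mapsto e^{-c(\overline s-\theta)}A_s^*\xi$ takes values in $Q$. Its mean over each small circle around $\theta$ is the extreme point $\xi$, so the map is constant. Differentiating at $s=\theta$, we find that $\xi$ is an eigenvector of $(A'_\theta)^*$ with eigenvalue $c$.

({\bf Step 3. The Splitting})
The extreme points of $Q$ span $\EC^n$. So $\EC^n=Y_1\oplus\dots\oplus Y_k$, where the $Y_j$ are the eigenspaces of $(A'_\theta)^*$, with real eigenvalues $c_j$. Let $X_j=\left(\bigoplus_{i\ne j}Y_i\right)^\perp$. Then $\EC^n=\bigoplus X_j$, and for $\xi\in Y_j$ the product $\langle z,\xi\rangle$ depends only on the $X_j$-component of $z$.

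The domain $\Gamma_\theta$ is defined by the inequalities $\Ree\langle z,\xi\rangle<1$, with $\xi$ extreme in $Q$. Hence $\Gamma_\theta=\bigoplus D_j'$, where $D_j'=\Gamma_\theta\cap X_j$. By (\ref{affineh}) at $t=0$ and $t=1$,
\[
\Omega_0\subset P_0:=\bigoplus e^{-c_j\theta}D_j',\qquad
\Omega_1\subset P_1:=\bigoplus e^{c_j(1-\theta)}D_j'.
\]
But $|P_0|^{1-\theta}|P_1|^\theta=|\Gamma_\theta|=|\Omega_0|^{1-\theta}|\Omega_1|^\theta$. So both inclusions are equalities, which is (\ref{splitting}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Santalo}]
Take $\Omega_0=\Omega$, $\Omega_1=\Omega^\circ$ and $\theta=1/2$ in (\ref{calderon}). We get $M_q(\Omega)M_q(\Omega^\circ)\le M_q(B)^2$. If equality holds, then $|\Omega||\Omega^\circ|=|B|^2$. By the equality case of the classical Blaschke--Santal\'o inequality \cite{Sc14}, $\Omega$ is an ellipsoid. A balanced ellipsoid is defined by a Hermitian form, so $\Omega=AB$. The converse follows from (\ref{volumelike}).
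\end{proof}

\begin{remark}
Theorem \ref{thm:Santalo} implies the classical Blaschke--Santal\'o inequality for balanced domains. Indeed, let $\chi(|z|)$ be the extremal function for $M_q(B)$, and let $\Omega=\{N<1\}$ be smooth. Then $\chi\circ N$ has the same energy as $\chi(|z|)$ \cite{BB14}, so $M_q(\Omega)/|\Omega|\ge M_q(B)/|B|$. The nonsmooth case follows by continuity.
\end{remark}

\subsection{Uniqueness in the Minkowski Problems}

\begin{proof}[Proof of Corollary \ref{cor:Minkowski}]
We first compute the variation of $T$. Consider a smooth family of convex domains through $\Omega_0$ whose support functions have derivative $\psi$ at $\Omega_0$. The solutions to Problem \ref{prob} are smooth up to the boundary \cite{CKNS85}, and depend smoothly on the parameter by the implicit function theorem. Let $u=u_{\Omega_0}$, let $\nu$ be the Gauss map, and let $L=u^{\bar ji}\partial_i\partial_{\bar j}$. The derivative $\dot u$ satisfies
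\[
L\dot u=0\ \text{ in }\Omega_0,\qquad\dot u=-(\psi\circ\nu)|\nabla u|\ \text{ on }\partial\Omega_0.
\]
Since $\det(u_{\ijbar})=1$, the coefficients of $L$ are cofactors, and $L$ has divergence form. Also $Lu=n$. Green's formula gives
\begin{equation}\label{hadamard}
\dot T=-\int_{\Omega_0}\dot u\,dV=-\frac1n\int_{\partial\Omega_0}\dot u\,\frac{u^{\bar ji}u_iu_{\bar j}}{|\nabla u|}\,dS=\frac1n\int\psi\,d\mu_{\Omega_0}.
\end{equation}
Write $T_i=T(\Omega_i)$. Applying (\ref{hadamard}) to dilations, we see that
\[
\sigma_i=\frac{h_i\,\mu_{\Omega_i}}{n(2n+2)T_i}
\]
is a probability measure on the sphere. It has full support.

Since $h_{W_t}\le h_0^{1-t}h_1^t$, the logarithmic mean of $W_a$ and $W_b$ with parameter $\tau$ is contained in $W_{(1-\tau)a+\tau b}$. So Theorem \ref{thm:logBM} shows that $f(t)=\log T(W_t)$ is concave on $[0,1]$. For small $t$, the support function of $W_t$ is exactly $h_0^{1-t}h_1^t$. By (\ref{hadamard}), the inequality $f'(0)\ge f(1)-f(0)$ reads
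\begin{equation}\label{logMink}
\int\log\frac{h_1}{h_0}\,d\sigma_0\ge\frac1{2n+2}\log\frac{T_1}{T_0}.
\end{equation}
If equality holds, then $f$ is affine and (\ref{splitting}) holds. Since $\partial\Omega_0$ is smooth, there is only one summand, so $\Omega_1$ is a dilate of $\Omega_0$.

({\bf Case 1}, $p=0$) The hypothesis gives $T_0=T_1$ and $\sigma_0=\sigma_1$. Applying (\ref{logMink}) also with the two domains exchanged, we find that equality holds in it. So the domains are dilates with the same value of $T$, and they coincide.

({\bf Case 2}, $0<p\le1$) By the hypothesis, Jensen's inequality and (\ref{logMink}),
\[
\frac{T_1}{T_0}=\int\left(\frac{h_1}{h_0}\right)^pd\sigma_0\ge\exp\left(p\int\log\frac{h_1}{h_0}\,d\sigma_0\right)\ge\left(\frac{T_1}{T_0}\right)^{\frac p{2n+2}}.
\]
So $T_1\ge T_0$, and by symmetry $T_1=T_0$. Then equality holds in Jensen's inequality, and $h_1=h_0$.
\end{proof}

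\appendix
\section{Lemmas from Pluripotential Theory}\label{app}

In this appendix, all domains are bounded and hyperconvex. The set $\MH(\Omega)$ is a convex cone contained in Cegrell's class of functions of finite energy \cite{C98}. We use three known results.
\begin{itemize}
\item The energy $E$ is convex, and for $u,v\in\MH(\Omega)$,
\begin{equation}\label{holder}
\int_\Omega(-u)(dd^cv)^n\le E(u)^{\frac1{n+1}}E(v)^{\frac n{n+1}};
\end{equation}
see \cite{P99}.
\item For each $1\le p<\infty$ there is a constant $C$, depending only on $n$, $p$ and the diameter of $\Omega$, such that
\begin{equation}\label{sobolev}
\int_\Omega(-u)^p\,dV\le C\,E(u)^{\frac p{n+1}}\qquad\text{for }u\in\MH(\Omega).
\end{equation}
On a ball this follows from the Moser--Trudinger inequality of \cite{BB22}, and Lemma \ref{lem:subextension} transfers it to subdomains.
\item If $\Omega$ is smooth and strongly pseudoconvex, then the infimum defining $\lambda(\Omega)$ is attained by a first eigenfunction in $\MH(\Omega)$. This eigenfunction is unique up to a positive factor \cite{BZ23}. In particular, it is invariant under every unitary map which preserves $\Omega$.
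\end{itemize}

\begin{lemma}\label{lem:basic}
We have $0<M_q(\Omega)<\infty$, and (\ref{MTlambda}) holds.
\end{lemma}

\begin{proof}
Finiteness follows from (\ref{sobolev}), and positivity from $u_\Omega\in\MH(\Omega)$. The formula for $M_{n+1}$ is the definition of $\lambda$. Since $E(u_\Omega)=T(\Omega)$, inequality (\ref{holder}) with $v=u_\Omega$ gives
\[
\int_\Omega(-u)\,dV\le E(u)^{\frac1{n+1}}T(\Omega)^{\frac n{n+1}},
\]
with equality for positive multiples of $u_\Omega$. This is the formula for $M_1$.
\end{proof}

The next lemma is a form of the subextension of Cegrell-Zeriahi \cite{CZ03}.

\begin{lemma}\label{lem:subextension}
Let $\Omega\subset\Omega'$, and let $u\in\MH(\Omega)$ be extended by zero. Set
\[
\widehat u=\sup\{v\mid v\text{ is plurisubharmonic in }\Omega',\ v\le u\}.
\]
Then $\widehat u\in\MH(\Omega')$, $\widehat u\le u$ and $E(\widehat u)\le E(u)$. If $u$ and $\Omega'$ are $G$-invariant, then so is $\widehat u$.
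\end{lemma}

\begin{proof}
Let $\varrho'$ be a continuous negative plurisubharmonic function in $\Omega'$ which tends to zero on $\partial\Omega'$. For each $\epsilon>0$ there is a $C$ with $C\varrho'-\epsilon\le\widehat u\le0$. So $\widehat u$ tends to zero on $\partial\Omega'$, and it is continuous by Walsh's translation argument \cite{W68}.

By balayage, $(dd^c\widehat u)^n$ is carried by $\{\widehat u=u\}$. In $\Omega$ we have $u=\max\{\widehat u,u\}$, so Demailly's inequality for the Monge-Amp\`ere measure of a maximum gives
\[
(dd^cu)^n\ge\mathbf 1_{\{\widehat u=u\}}(dd^c\widehat u)^n.
\]
Since $u=0$ outside $\Omega$,
\[
E(\widehat u)=\int_{\Omega\cap\{\widehat u=u\}}(-u)(dd^c\widehat u)^n\le E(u).
\]
The invariance is clear from the definition.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $G\subset U(n)$ be compact. Suppose that $\Omega$ is $G$-invariant and that $r\overline\Omega\subset\Omega$ for $0\le r<1$. Then the supremum in (\ref{defM}) does not change when it is restricted to $G$-invariant functions.
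\end{lemma}

\begin{proof}
For $q=1$, the supremum is attained by a multiple of $u_\Omega$, which is invariant by uniqueness.

Let $q=n+1$ and $0<r<1$. Average a smooth strictly plurisubharmonic exhaustion function of $\Omega$ over $G$. Take the sublevel set at a large regular value, and let $\Omega'$ be its component containing $0$. Then $\Omega'$ is smooth, strongly pseudoconvex and $G$-invariant, and $r\Omega\subset\Omega'\subset\Omega$. Its first eigenfunction $u$, normalized by $E(u)=1$, is $G$-invariant. By Lemma \ref{lem:subextension}, the subextension $\widehat u\in\MH(\Omega)$ is invariant, has energy at most $1$, and satisfies
\[
\int_\Omega(-\widehat u)^{n+1}dV\ge M_{n+1}(\Omega')\ge r^{2n}M_{n+1}(\Omega).
\]
Letting $r\to1$ proves the lemma.
\end{proof}

\begin{thebibliography}{LMQS26}

\bibitem[BZ23]{BZ23} P. Badiane, A. Zeriahi, {\em The eigenvalue problem for the complex Monge-Amp\`ere operator}, J. Geom. Anal. 33 (2023), 367.

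\bibitem[BeL76]{BeL76} J. Bergh, J. L\"ofstr\"om, Interpolation Spaces: An Introduction, Springer, 1976.

\bibitem[BB14]{BB14} R. Berman, B. Berndtsson, {\em Symmetrization of plurisubharmonic and convex functions}, Indiana Univ. Math. J. 63 (2014), 345--365.

\bibitem[BB22]{BB22} R. Berman, B. Berndtsson, {\em Moser--Trudinger type inequalities for complex Monge-Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, Ann. Fac. Sci. Toulouse Math. 31 (2022), 595--645.

\bibitem[B06]{B06} B. Berndtsson, {\em Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem[B15]{B15} B. Berndtsson, {\em A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015), 149--200.

\bibitem[Bl96]{Bl96} Z. B{\l}ocki, {\em The complex Monge-Amp\`ere operator in hyperconvex domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 721--747.

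\bibitem[Bo85]{Bo85} C. Borell, {\em Greenian potentials and concavity}, Math. Ann. 272 (1985), 155--160.

\bibitem[BLYZ12]{BLYZ12} K. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, {\em The log-Brunn--Minkowski inequality}, Adv. Math. 231 (2012), 1974--1997.

\bibitem[BL76]{BL76} H. Brascamp, E. Lieb, {\em On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem[CKNS85]{CKNS85} L. Caffarelli, J. Kohn, L. Nirenberg, J. Spruck, {\em The Dirichlet problem for nonlinear second-order elliptic equations II. Complex Monge-Amp\`ere, and uniformly elliptic, equations}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem[C98]{C98} U. Cegrell, {\em Pluricomplex energy}, Acta Math. 180 (1998), 187--217.

\bibitem[CZ03]{CZ03} U. Cegrell, A. Zeriahi, {\em Subextension of plurisubharmonic functions with bounded Monge-Amp\`ere mass}, C. R. Math. Acad. Sci. Paris 336 (2003), 305--308.

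\bibitem[CLM26]{CLM26} C. Chen, J. Li, X. Ma, {\em Brunn--Minkowski inequality for the first complex $\sigma_2$-Hessian eigenvalue}, arXiv:2606.25678.

\bibitem[CHS26]{CHS26} H. Chen, J. Hu, L. Sheng, {\em Power convexity of solutions to the complex Monge-Amp\`ere equation $\det(u_{\ijbar})=1$ in complex dimension two}, arXiv:2607.06895.

\bibitem[Co05]{Co05} A. Colesanti, {\em Brunn--Minkowski inequalities for variational functionals and related problems}, Adv. Math. 194 (2005), 105--140.

\bibitem[CE02]{CE02} D. Cordero-Erausquin, {\em Santal\'o's inequality on $\EC^n$ by complex interpolation}, C. R. Math. Acad. Sci. Paris 334 (2002), 767--772.

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, Degenerate Complex Monge-Amp\`ere Equations, EMS Tracts in Mathematics 26, 2017.

\bibitem[J96]{J96} D. Jerison, {\em The direct method in the calculus of variations for convex bodies}, Adv. Math. 122 (1996), 262--279.

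\bibitem[LMQS26]{LMQS26} J. Li, X. Ma, G. Qiu, P. Salani, {\em A Brunn--Minkowski inequality and convexity for the 2-Hessian eigenvalue in convex domains}, arXiv:2609.09175.

\bibitem[LMS26]{LMS26} J. Li, X. Ma, P. Salani, {\em A Brunn--Minkowski inequality for the Hessian eigenvalue in convex domain}, arXiv:2606.22847.

\bibitem[LMX10]{LMX10} P. Liu, X. Ma, L. Xu, {\em A Brunn--Minkowski inequality for the Hessian eigenvalue in three-dimensional convex domain}, Adv. Math. 225 (2010), 1616--1633.

\bibitem[P99]{P99} L. Persson, {\em A Dirichlet principle for the complex Monge-Amp\`ere operator}, Ark. Mat. 37 (1999), 345--356.

\bibitem[Ra17]{Ra17} A. Rashkovskii, {\em Local geodesics for plurisubharmonic functions}, Math. Z. 287 (2017), 73--83.

\bibitem[Ro14]{Ro14} L. Rotem, {\em A letter: The log-Brunn--Minkowski inequality for complex bodies}, arXiv:1412.5321.

\bibitem[Sa05]{Sa05} P. Salani, {\em A Brunn--Minkowski inequality for the Monge-Amp\`ere eigenvalue}, Adv. Math. 194 (2005), 67--86.

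\bibitem[Sa12]{Sa12} P. Salani, {\em Convexity of solutions and Brunn--Minkowski inequalities for Hessian equations in $\mathbb R^3$}, Adv. Math. 229 (2012), 1924--1948.

\bibitem[Sc14]{Sc14} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, Cambridge Univ. Press, Second Edition 2014.

\bibitem[W68]{W68} J. Walsh, {\em Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. 18 (1968), 143--148.

\bibitem[ZZ26]{ZZ26} W. Zhang, Q. Zhou, {\em Power convexity of solutions to complex Monge-Amp\`ere equation in $\EC^2$}, arXiv:2505.11002.

\end{thebibliography}
\end{document}
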